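# Long-range interacting classical systems: universal bounds on mixing across the Lyapunov spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $N$ classical rotators on a $d$-dimensional lattice with couplings proportional to $r^{-\alpha}$, in thermal equilibrium at any energy above the critical one. Simulations and heuristic theories indicate that the maximal Lyapunov exponent vanishes as $N^{-\kappa}$, with $\kappa$ a function of $a=\alpha/d<1$ only. We prove a bound on the whole Lyapunov spectrum of the exact dynamics, in which the powers of $N$ depend only on $a$. It implies that the Kolmogorov–Sinai entropy per rotator is at most of order $(\ln N)^2N^{-\kappa_h}$, with $\kappa_h=\min\{1/3,(1-a)/(2-a)\}$. For $a>1/2$ this decay is faster than the one predicted for the maximal exponent. In the marginal case $\alpha=d$ we prove that the maximal exponent is at most of order $(\ln\ln N/\ln N)^{1/2}$, which confirms the expectation that it vanishes at least as a power of $1/\ln N$. No lower bounds are obtained.

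---

In a system with long-range interactions each component feels a great many weak forces. In the disordered phase these forces nearly cancel, and the motion becomes less chaotic as the system grows. Anteneodo and Tsallis [1] observed this for a chain of rotators, by measuring the maximal Lyapunov exponent (MLE). Campa, Giansanti, Moroni and Tsallis [2] extended the simulations to two and three dimensions and proposed that the weakening of mixing follows a universal law. The MLE, however, describes one direction in a phase space of dimension $2N$. The total rate of information production is the Kolmogorov–Sinai entropy, which involves all the unstable directions. In this letter we bound the whole Lyapunov spectrum, and we treat the MLE at the border between long and short range. No stochastic model or ergodic hypothesis is used.

The rotators occupy the $N=L^d$ sites of a periodic cubic lattice, and the Hamiltonian is

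$$
H=\frac12\sum_i p_i^2+\frac12\sum_{i,j}J_{ij}\,[1-\cos(\theta_i-\theta_j)],\qquad J_{ij}=\frac{1}{\tilde N r_{ij}^{\alpha}},\quad J_{ii}=0 . \tag{1}
$$

Here $r_{ij}$ is the nearest-image distance, $0\le\alpha\le d$, and $\tilde N=\sum_{j\ne i}r_{ij}^{-\alpha}$, so that the rows of $J$ sum to one. With $a=\alpha/d$, the factor $\tilde N$ is of order $N^{1-a}$ for $a<1$ and of order $\ln N$ for $a=1$. It differs from the factor used in [2] by a bounded ratio. The case $\alpha=0$ is the Hamiltonian Mean-Field (HMF) model [3], and the long-range models share its critical point $\beta_c=2$, $U_c=3/4$ [4].

Brackets $\langle\cdot\rangle$ denote the canonical average over initial conditions at a fixed $\beta<2$. Each orbit conserves energy, and $H/N$ concentrates at $U=(1+1/\beta)/2$, which can be any value above $U_c$.

Put $u_j=e^{\mathrm i\theta_j}$, $f_{ij}=J_{ij}u_j\bar u_i$ for $j\neq i$, and $f_{ii}=\sum_{j\ne i}f_{ij}$. The equations of motion are $\dot\theta_i=p_i$, $\dot p_i=\operatorname{Im}f_{ii}$, and their linearization is

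$$
\dot\xi=\eta,\qquad \dot\eta=-A\xi,\qquad A_{ii}=\operatorname{Re}f_{ii},\qquad A_{ij}=-\operatorname{Re}f_{ij}\quad(j\ne i). \tag{2}
$$

Since $\|A\|\le2$, tangent vectors grow at most as $e^{2t}$. Let $\lambda_1\ge\dots\ge\lambda_N\ge0$ be the upper half of the Lyapunov spectrum. By Pesin's formula [5], $h=N^{-1}\sum_{n\le N}\lambda_n$ gives the entropy per rotator.

For the HMF model, simulations and a geometric estimate give $\lambda_1\sim N^{-1/3}$ above $U_c$ [6,7]. The data of [2] were summarized by $\lambda_1\sim N^{-\kappa}$ with $\kappa\simeq(1-a^2)/(3+a^2/2)$, and a power of $1/\ln N$ was anticipated at $\alpha=d$. Firpo and Ruffo [8] later modelled the curvature along an orbit as a Gaussian process, and Anteneodo and Vallejos [9] replaced the tangent maps by independent random matrices. Both approximations predict

$$
\kappa=\min\{1/3,\ 2(1-a)/3\}\quad(a<1),\qquad \lambda_1\sim(\ln N)^{-2/3}\quad(a=1). \tag{3}
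$$

The rest of the spectrum has been examined numerically for the HMF model [6,10]. Manos and Ruffo [10] reported an approximate $N^{-1/3}$ collapse of the spectrum, although their entropy data above $U_c$ were better fitted by $N^{-1/4}$.

This leaves two questions. Does the entropy obey a universal bound, and can it have the scaling (3)? Does the MLE really vanish at $\alpha=d$? The following theorems answer them. Throughout, $N$ is large, and $C,c$ are positive constants that may depend on $d,\alpha,\beta$ but not on $N$ or $k$.

**Theorem 1.** *Let $a<1$ and $\beta<2$. For every $1\le k\le N$,*

$$
\langle\lambda_k\rangle\le\frac1k\sum_{n\le k}\langle\lambda_n\rangle\le C(\ln\tilde N)^2\left[k^{-1/3}+\Big(\frac{N}{k\tilde N}\Big)^{1/(2-a)}\right]. \tag{4}
$$

*In particular,*

$$
\langle h\rangle\le C(\ln N)^2N^{-\kappa_h},\qquad \kappa_h=\min\Big\{\frac13,\ \frac{1-a}{2-a}\Big\}. \tag{5}
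$$

*For $\alpha=d$, (4) holds with $a$ replaced by any fixed number in $(1/2,1)$, on which $C$ then depends. Hence $\langle h\rangle\le C_\epsilon(\ln N)^{-1+\epsilon}$ for every $\epsilon>0$.*

**Theorem 2.** *For $\alpha=d$ and $\beta<2$,*

$$
\langle\lambda_1\rangle\le C\left(\frac{\ln\ln N}{\ln N}\right)^{1/2}. \tag{6}
$$

For $1/2<a<1$ we have $\kappa_h>2(1-a)/3$, so (5) is stronger than the bound that would follow from $h\le\lambda_1$ even if (3) were proved. At $a=0.8$, for example, the fit of [2] gives $0.108$, formula (3) gives $0.133$, and $\kappa_h=0.167$. More precisely, (4) shows that $\langle\lambda_k\rangle$ is smaller than the prediction (3) by a power of $N$ whenever $k/N\ge\tilde N^{-(2a-1)/3+\epsilon}$. For the HMF model, (5) excludes $N^{-1/4}$ as the asymptotic law of the entropy.

The proofs use three elementary facts. First, the canonical measure is invariant under the flow and under lattice translations. Its momenta are independent Gaussians of variance $1/\beta$, independent of the angles.

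Second, the susceptibility is bounded, by the Ward identity argument of Aizenman and Simon [11]. Let $\Gamma_{ij}=\langle\cos(\theta_i-\theta_j)\rangle$. For $i\neq j$, integration by parts in $\theta_i$ gives

$$
\Gamma_{ij}=\frac\beta2\sum_lJ_{il}\big[\Gamma_{lj}-\langle\cos(2\theta_i-\theta_j-\theta_l)\rangle\big].
$$

All these averages are nonnegative, because the Gibbs weight has nonnegative Fourier coefficients. Summing over $i$ gives $\sum_i\Gamma_{ij}\le\chi:=(1-\beta/2)^{-1}$. Thus, for all complex $c_j$,

$$
\Big\langle\Big|\sum_jc_ju_j\Big|^2\Big\rangle\le\chi\sum_j|c_j|^2 . \tag{7}
$$

Third, distant couplings vary slowly. Fix a smooth $\varphi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $R\ge1$, split $J$ into a far part $J''_{ij}=\varphi(r_{ij}/R)J_{ij}$ and a near part $J'=J-J''$. For $\gamma\in\{0,1\}^d$, let $\nabla^\gamma$ be the corresponding product of forward differences in the site $i$. Then

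$$
|\nabla^\gamma J''_{ij}|\le C\,R^{-|\gamma|}(r_{ij}+R)^{-\alpha}/\tilde N . \tag{8}
$$

Indeed, $J''_{ij}$ is a smooth function of the $d$ coordinate distances, with derivatives obeying this bound, and a lattice step changes one of those distances by at most one.

We now prove Theorem 1. When $\alpha=d$, the letter $a$ stands in this proof for the chosen number in $(1/2,1)$. Put $\Lambda=\ln\tilde N$ and

$$
\nu=2\Lambda^2\left[k^{-1/3}+\Big(\frac N{k\tilde N}\Big)^{1/(2-a)}\right],\qquad
\rho(\omega)=\frac{\Lambda^4}{N\omega^3}+\frac{\Lambda^2}{\tilde N\omega^{2-a}} .
$$

Then $\rho(\nu)\le k/N\le1$ and $\nu\ge\max(N^{-1/3},\tilde N^{-1})$. We may assume $\nu\le1$, since otherwise (4) is trivial.

The idea is to give each rotator its own fluctuating time scale, in the spirit of the critical radius used for Schrödinger operators [12]. For a function $g$ of time and an interval $I$, define

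$$
[g]_I=\sup_{I'\subset I}\Big|\int_{I'}g\,dt\Big|,\qquad O_i(I)=\Big(\sum_j[f_{ij}]_I^2\Big)^{1/2},
$$

where $I'$ ranges over subintervals and the sum includes $j=i$. Let $\ell_i(t)$ be the largest $\ell\le1/\nu$ with $\ell\,O_i([t-\ell,t+\ell])\le1$. Write

$$
I_i(t)=[t-\ell_i,t+\ell_i],\qquad w_i=1/\ell_i,\qquad o_i=O_i(I_i(t)).
$$

The processes $w_i$ and $o_i$ are stationary and have the following properties.

- Since $O_i(I)\le\sqrt2|I|$, we have $\nu\le w_i\le2$.
- We have $o_i\le w_i$, with equality whenever $w_i>\nu$.
- Since $O_i$ increases with the interval, $\ell_i$ is Lipschitz with $|\dot\ell_i|\le1$. Hence $|\dot w_i|\le w_i^2$.
- The momentum $p_i$ varies by at most $w_i(t)$ on $I_i(t)$.

Theorem 1 follows at once from $\rho(\nu)\le k/N$ and the next two lemmas.

**Lemma 1.** $\ \sum_{n\le k}\langle\lambda_n\rangle\le C\big(k\nu+N\langle o_0^2/w_0\rangle\big)$.

*Proof.* Let $F_{ij}=F_{ji}$ be a primitive in time of $A_{ij}$, and let $\ell=\min(\ell_i,\ell_j)$. Denote by $\bar F_{ij}(t)$ the mean of $F_{ij}$ over $[t-\ell,t+\ell]$, and by $o_{ij}$ the value of $[A_{ij}]$ on that interval. Then $\sum_io_{ij}^2\le o_j^2$. The symmetric matrix $B=F-\bar F$ satisfies $|B_{ij}|\le o_{ij}$. Moreover,

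$$
\frac{d\bar F_{ij}}{dt}=\frac{(1+\dot\ell)\,[F_{ij}(t+\ell)-\bar F_{ij}]-(1-\dot\ell)\,[F_{ij}(t-\ell)-\bar F_{ij}]}{2\ell},
$$

so $D=\dot B-A$ satisfies $|D_{ij}|\le\max(w_i,w_j)\,o_{ij}$.

Let $W=\operatorname{diag}(w_i)$. Define $S_{ij}$ to be $D_{ij}/w_i$ if $w_i>w_j$, half of that if $w_i=w_j$, and zero otherwise. Then $D=WS+S^TW$ and $|S_{ij}|\le o_{ij}$. With $\Omega=\sum_jo_j^2/w_j$, the Hilbert–Schmidt norms therefore obey

$$
\|BW^{-1/2}\|_{\rm HS}^2\le\Omega,\qquad\|SW^{-1/2}\|_{\rm HS}^2\le\Omega . \tag{9}
$$

Introduce $x=W^{1/2}\xi$ and $y=W^{-1/2}(\eta+B\xi)$. At fixed $N$ this change of variables and its inverse are bounded uniformly in time, so the Lyapunov exponents are unchanged. With $V=W^{1/2}BW^{-1/2}$, equations (2) become

$$
\dot x=\big(\tfrac12\dot WW^{-1}-V\big)x+Wy,\qquad
\dot y=W^{-1/2}(D-B^2)W^{-1/2}x+\big(V^T-\tfrac12\dot WW^{-1}\big)y .
$$

The logarithmic growth rate of any $k$-dimensional volume is at most the norm $\|\cdot\|_{(k)}$ of the matrix of this system, that is, the sum of its $k$ largest singular values. We bound each block.

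Since $w_j=o_j^2/w_j$ whenever $w_j>\nu$, we have $\|W\|_{(k)}\le k\nu+\Omega$. The same bound holds for $\dot WW^{-1}$. The matrix $W^{-1/2}B^2W^{-1/2}$ is positive semidefinite, with trace at most $\Omega$. The remaining terms, or their transposes, have the form $W^{1/2}Z$ with $Z$ one of the matrices in (9), and

$$
\|W^{1/2}Z\|_{(k)}\le\|W\|_{(k)}^{1/2}\|Z\|_{\rm HS}\le k\nu+\Omega .
$$

Thus $\sum_{n\le k}\lambda_n$ is at most the time average of $C(k\nu+\Omega)$. Stationarity and translation invariance conclude the proof. ∎

**Lemma 2.** $\ \langle o_0^2/w_0\rangle\le C\nu\rho(\nu)$.

*Proof.* For the dyadic values $\omega=2^n\nu\le2$, $n\geq0$, let $E_i^\omega$ be the event $\omega\le w_i(0)<2\omega$, and put

$$
\pi_\omega=\big\langle\mathbf 1_{E_0^\omega}\min(1,o_0^2/\omega^2)\big\rangle .
$$

For $\omega>\nu$ this is simply the probability of $E_0^\omega$. We shall prove that $\pi_\omega\le C\rho(\omega)$. The lemma follows, because $\langle o_0^2/w_0\rangle\le4\sum_\omega\omega\pi_\omega$ and $\omega\rho(\omega)$ decreases geometrically along the dyadic values.

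Fix $\omega$ and split $J$ at $R=\lceil\omega^{-1/d}\rceil$, so that $1/\omega\le R^d\le C/\omega$. On $E_i^\omega$ the interval $I=I_i(0)$ lies in $I^*=[-1/\omega,1/\omega]$ and has length greater than $1/\omega$, and $p_i$ varies on it by at most $2\omega$. Let $O_i'$ and $O_i''$ be $O_i(I)$ computed with $J'$ and $J''$, along the true orbit. Then $o_i\le O_i'+O_i''$, and so

$$
\min(1,o_i^2/\omega^2)\le2\min(1,O_i'/\omega)+2\min(1,O_i''^2/\omega^2). \tag{10}
$$

We begin with the far part. Neighbouring rotators feel almost the same far field, but they sample it at different frequencies. This allows an estimate of large-sieve type [13], which needs no independence between a rotator and the field acting on it.

Let $\hat g(v)=\int_{I^*}g\,e^{-\mathrm ivt}dt$, and write $p_i$ for $p_i(0)$. On $I$ the function $\bar u_ie^{\mathrm ip_it}$ has modulus one and derivative at most $2\omega$. Integration by parts gives $[g\bar u_i]_I\le5[ge^{-\mathrm ip_it}]_I$. The Fourier transform of the indicator of a subinterval of $I^*$ is bounded by $4/(|v|+\omega)$. By Parseval's identity and the Cauchy–Schwarz inequality,

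$$
[g\bar u_i]_I^2\le C\Big(\int\frac{|\hat g(v)|\,dv}{|v-p_i|+\omega}\Big)^2\le C\Lambda\int|\hat g(v)|^2q(v-p_i)\,dv,\qquad q(v)=\frac1{\min(|v|,1)+\omega}.
$$

For a real vector $b$, define the seminorm $\|b\|_v$ by

$$
\|b\|_v^2=\Big|\sum_jb_j\hat u_j(v)\Big|^2+\sum_jb_j^2|\hat u_j(v)|^2 .
$$

If $J''_{i\cdot}$ denotes the $i$-th row of $J''$, then on $E_i^\omega$

$$
O_i''^2\le C\Lambda\int\|J''_{i\cdot}\|_v^2\,q(v-p_i)\,dv . \tag{11}
$$

Also, Parseval's identity, stationarity and (7) give $\langle\int\|b\|_v^2dv\rangle\le C|b|^2/\omega$.

Let $Q=\{0,\dots,R-1\}^d$, and let $Q_\gamma$ consist of the $R^{|\gamma|}$ points of $Q$ whose coordinates vanish wherever $\gamma$ does. Telescoping in each coordinate shows that, for every $i\in Q$,

$$
\|J''_{i\cdot}\|_v\le\Theta(v):=\sum_\gamma\sum_{l\in Q_\gamma}\|\nabla^\gamma J''_{l\cdot}\|_v .
$$

By (8) and Minkowski's inequality, $\langle\int\Theta^2dv\rangle\le C\sigma^2/\omega$, where

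$$
\sigma^2=\tilde N^{-2}\sum_j(r_{0j}+R)^{-2\alpha}\le C\Lambda\big(N^{-1}+\tilde N^{-2}\omega^{2a-1}\big).
$$

The last bound follows by summing separately for $a<1/2$, $a=1/2$ and $a>1/2$.

Now divide the momentum axis into cells of width $\omega$. The expected number of sites of $Q$ with momentum in any one cell is at most $C$. The probability that some cell contains $n$ or more of them is therefore at most $|Q|C^n/n!$. Since $|Q|\le C\tilde N$, this is below $1/\tilde N$ for $n$ of order $\Lambda$. Outside that event,

$$
\frac1{|Q|}\sum_{i\in Q}q(v-p_i)\le C\Lambda^2\qquad\text{for all }v .
$$

Averaging (11) over $i\in Q$ and using translation invariance, we obtain

$$
\big\langle\mathbf 1_{E_0^\omega}\min(1,O_0''^2/\omega^2)\big\rangle\le\frac{C\Lambda^3\sigma^2}{\omega^3}+\frac1{\tilde N}\le C\rho(\omega). \tag{12}
$$

In the last step we used $\Lambda^4\tilde N^{-2}\omega^{2a-4}\le\rho(\omega)^2\le\rho(\omega)$.

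We turn to the near part, for which $O_i'\le2\sum_jJ'_{ij}[u_j\bar u_i]_I$. Here a partner $j$ may change its momentum much faster than $i$ does. Put $\mu(t)=\omega+w_j(t)$, so that $|\dot\mu|\le\mu^2$ and $\int_I\mu\,dt>1$. Cut $I$ into intervals $I'$ with $1/4\le\int_{I'}\mu\,dt\le1/2$.

On each $I'$ the function $\mu$ varies by at most a factor $e^{1/2}$. Hence, for any $t\in I'$, we have $|I'|\le1/\mu(t)$ and $I'\subset I_j(t)$. It follows that on $I'$ the difference $p_j-p_i$ stays within $2\mu(t)$ of its value $\Delta$ at time $t$. Integrating $\frac d{dt}(u_j\bar u_i)=\mathrm i(p_j-p_i)u_j\bar u_i$ gives $|\Delta|\,[u_j\bar u_i]_{I'}\le4$. Trivially, $\omega[u_j\bar u_i]_{I'}\le1$. Therefore $[u_j\bar u_i]_{I'}\le5/(|\Delta|+\omega)$.

Define the instantaneous quantity

$$
b_{ij}=\min\Big\{1,\ \frac{J'_{ij}}{\omega(|p_i-p_j|+\omega)}\Big\}.
$$

Since $t\in I'$ was arbitrary,

$$
\min\big(1,J'_{ij}[u_j\bar u_i]_{I'}/\omega\big)\le5\min_{I'}b_{ij}\le20\int_{I'}\mu\,b_{ij}\,dt .
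$$

We sum over the pieces and over $j$, enlarge $I$ to $I^*$, and average. Stationarity and translation invariance give

$$
\big\langle\mathbf 1_{E_0^\omega}\min(1,O_0'/\omega)\big\rangle\le C\sum_j\big\langle(1+w_j/\omega)\,b_{0j}\big\rangle=C\big\langle(1+w_0/\omega)\,Y\big\rangle,\qquad Y=\sum_ib_{i0}. \tag{13}
$$

Given $p_0$, the $b_{i0}$ are independent and lie in $[0,1]$. The sum of their conditional means is at most

$$
\frac{C\Lambda}{\omega}\sum_iJ'_{i0}\le\frac{C\Lambda\,\omega^{a-2}}{\tilde N}\le C\rho(\omega)\le C .
$$

Expanding the power, we find $\langle Y^m\rangle\le C_m\rho(\omega)$ for every positive integer $m$.

Split the last average in (13) according to the dyadic size of $w_0$, and apply Hölder's inequality where $w_0\ge2\omega$. Together with (10) and (12), this yields

$$
\pi_\omega\le C\rho(\omega)+C_m\,\rho(\omega)^{1/m}\sum_{\omega'>\omega}\frac{\omega'}{\omega}\,\pi_{\omega'}^{1-1/m}.
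$$

Choose $m$ with $(2-a)(1-1/m)>1$, and let $\mathcal M=\max_\omega\pi_\omega/\rho(\omega)$, which is finite. Since $\rho(\omega')\le(\omega/\omega')^{2-a}\rho(\omega)$, the sum is dominated by a convergent geometric series. We get $\mathcal M\le C+C\mathcal M^{1-1/m}$, and hence $\mathcal M\le C$. ∎

Inequality (4) gives no decay for $k=1$. The reason is that the far couplings, although individually small, have operator norm of order one, so a collective perturbation might grow quickly. To prove Theorem 2 we exclude this by showing that the collective response is self-averaging and that its mean is bounded.

We need concentration of measure. Bauerschmidt and Bodineau [14] proved the following for planar unit spins $e_i$ with weight $\exp(-\frac12\sum M_{ij}e_i\cdot e_j)$. If the spectrum of $M$ lies in an interval of fixed length less than $2$, a logarithmic Sobolev inequality holds with a constant independent of $N$.

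In our case $M=-\beta J$, and the largest eigenvalue of $J$ is $1$. For $\alpha=d$ the smallest one is at least $-C/\ln N$. To see this, write

$$
r^{-d}=c_d\int_0^\infty e^{-r^2/\tau}\tau^{-d/2-1}d\tau .
$$

Restricting the integral to $1\le\tau\le L^2$ and summing over all periodic images gives a positive semidefinite matrix. Its entries differ from those of $\tilde NJ$ by at most $C(e^{-r_{ij}^2/2}+L^{-d})$, and these differences have bounded row sums.

The criterion thus holds for every $\beta<2$ when $N$ is large. Including the Gaussian momenta and using Herbst's argument [15], we conclude that every real function $F(\theta,p)$ with Euclidean Lipschitz constant $1$ satisfies

$$
\big\langle e^{c(F-\langle F\rangle)^2}\big\rangle\le2 . \tag{14}
$$

Let $\delta=1/\ln N$ and split $J$ at $R=\delta^{-K}$, where the constant $K$ will be chosen large. Redefine $\nu$, and define a time $T$, by

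$$
s=\sum_jJ'_{ij},\qquad\nu=\sqrt{2s}+\delta\ln(1/\delta),\qquad T=\nu^{-1}\ln(1/\delta).
$$

Then $T\le1/\delta$, $e^{\nu T}=1/\delta$ and $N\le e^{1/\delta}$. Since $s\le C\ln R/\ln N$, Theorem 2 amounts to $\langle\lambda_1\rangle\le C\nu$.

The symbol $\Pi$ will denote any bound $\delta^{-n}$ whose exponent $n$ does not depend on $K$. We call an event *typical* if it fails with probability at most $e^{-c/\delta^2}$. Any $CN^2$ such events hold together typically. The argument has five steps.

*(i) The far field is small.* The $J_{ij}$ decrease with distance and sum to one, so $J''_{ij}\le CR^{-d}$ and $\sum_j(J''_{ij})^2\le CR^{-d}$. The field $m_i=\sum_jJ''_{ij}u_j$ therefore has Lipschitz constant $CR^{-d/2}$, and its mean is zero. By (14), $m_*=\max_i|m_i|$ satisfies $\langle\exp(cR^dm_*^2)\rangle\le2N$. By Jensen's inequality and stationarity, the same is true of its time average over $[0,T]$. Hence, typically,

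$$
\int_0^Tm_*\,dt\le\delta^{-2}R^{-d/2}. \tag{15}
$$

*(ii) The local response can be computed from the near dynamics.* Let $e_i=(\cos\theta_i,\sin\theta_i)$, and let $\mathcal U(t)$ be the isometry $\xi\mapsto(\xi_ie_i)_i$ from $\mathbb R^N$ into $\mathbb R^{2N}$. If $A'$ is the Hessian built with $J'$, then

$$
A=A_{\rm loc}-\mathcal U^TJ''\mathcal U,\qquad A_{\rm loc}=A'+\operatorname{diag}(\operatorname{Re}m_i\bar u_i).
$$

Let $G$ and $\mathcal G$ be the retarded Green operators of $\partial_t^2+A_{\rm loc}$ and $\partial_t^2+A$, acting on square-integrable functions on $[0,T]$. The local response $X=\mathcal UG\,\mathcal U^T$ and the full response $Z=\mathcal U\mathcal G\,\mathcal U^T$ satisfy

$$
Z=X+XJ''Z=X+ZJ''X . \tag{16}
$$

Let $\theta^0(t)$ be the orbit with the same initial data but with couplings $J'$ only. Let $X^0$ be the analogue of $X$ built from $\theta^0$ and $A'(\theta^0)$. In both $\ell^2$ and $\ell^\infty$ the norm of $A'$ is at most $2s\le\nu^2$. The propagators of the near dynamics up to time $T$ are thus bounded by $\Pi$ in both norms, for all initial data.

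On the event (15), Gronwall's inequality gives $\max_i|\theta_i-\theta_i^0|\le\Pi R^{-d/2}$. Consequently $\int_0^T\|A_{\rm loc}-A'(\theta^0)\|dt\le\Pi R^{-d/2}$. For large $K$, Duhamel's formula then bounds the propagator of $A_{\rm loc}$ by $\Pi$, and gives

$$
\|X\|\le\Pi,\qquad\|X-X^0\|\le\Pi R^{-d/2}. \tag{17}
$$

*(iii) The local response is self-averaging.* Partition the lattice into boxes with sides between $R_1=\lceil R^{3/4}\rceil$ and $2R_1$. Let $P$ be the orthogonal projection onto vectors that are constant on each box. By (8) and the Schur test, $\|J''-PJ''\|\le CR^{-1/4}$.

The range of $P$ has an orthonormal basis of vectors $\phi$, each supported on one box, with $\|\phi\|_\infty\le R_1^{-d/2}$. We claim that each matrix element $\phi\cdot X^0(t,t')\phi'$ is a function of the initial data with Lipschitz constant $\Pi R_1^{-d/2}$.

Indeed, a unit variation of the data produces a variation $\vartheta$ of $\theta^0$ with $\|\vartheta\|_2\le\Pi$. The variations of the two factors $\mathcal U$ contribute at most $\Pi\|\vartheta\|_2(\|\phi\|_\infty+\|\phi'\|_\infty)$. The variation of $A'$, applied to a vector $y$, has $\ell^2$ norm at most $4\|\vartheta\|_2\|y\|_\infty$. In Duhamel's formula $y$ is the propagated vector $\mathcal U^T\phi'$, so $\|y\|_\infty\le\Pi\|\phi'\|_\infty$. This proves the claim.

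Apply (14), with Jensen's inequality in $(t,t')$. Typically, all the matrix elements of $X^0-\langle X^0\rangle$ in this basis have norm at most $\Pi R_1^{-d/2}$ in $L^2([0,T]^2)$.

Next, expand the kernel of $X^0$ in powers of $A'$. The term of order $n$ has spatial range at most $2Rn$ and norm at most $T(\nu T)^{2n}/(2n+1)!$. The terms with $n>1/\delta$ contribute at most $e^{-1/\delta}$ in operator norm. The other terms connect each box to at most $C(R/(\delta R_1))^d$ boxes. The Schur test therefore gives

$$
\|P(X^0-\langle X^0\rangle)P\|\le\Pi\,(R/R_1)^dR_1^{-d/2}\le\Pi R^{-d/8}.
$$

Combining this with (17), we obtain a typical set $\mathcal A$ of initial data, on which (15) holds, such that the local responses $X,\tilde X$ at any two of its points satisfy

$$
\|J''(X-\tilde X)J''\|\le\Pi R^{-1/8}. \tag{18}
$$

*(iv) The mean of the full response is bounded.* This is the fluctuation–response relation [16]. We have $\mathcal G_{ij}(t,t')=\partial\theta_i(t)/\partial p_j(t')$, and $e_i$ is the derivative with respect to $\theta_i$ of $e_i^\perp=(\sin\theta_i,-\cos\theta_i)$. The state at time $t'$ is canonically distributed, so Gaussian integration by parts in $p_j(t')$ gives

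$$
\langle Z_{ij}(t,t')\rangle=\beta\,\big\langle e_i^\perp(t)\,p_j(t')\,e_j(t')^T\big\rangle\qquad(t>t').
$$

Test this against two unit vectors. The Cauchy–Schwarz inequality, (7) and the independence of the momenta give $\|\langle Z(t,t')\rangle\|\le\sqrt{\beta\chi}$.

For all initial data $\|Z(t,t')\|\le e^{2T}\le e^{2/\delta}$, so the complement of $\mathcal A$ contributes negligibly. The conditional mean of the operator $Z$ on $\mathcal A$ therefore has norm at most $C/\delta$.

*(v) The full response is bounded on $\mathcal A$.* All our operators are causal, so the preceding identities and bounds also hold on every interval $[0,t]$ with $t\le T$. Let $\Phi(t)$ be the supremum over $\mathcal A$ of the norm of $J''ZJ''$ on $[0,t]$. The kernels are uniformly bounded, so $\Phi$ is continuous and $\Phi(0)=0$.

From (16),

$$
Z=X+XJ''X+X(J''ZJ'')X,
$$

so $\|Z\|\le\Pi(1+\Phi)$ on $\mathcal A$. For two points of $\mathcal A$, (16) also gives

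$$
J''(Z-\tilde Z)J''=(1+J''Z)\,J''(X-\tilde X)J''\,(1+\tilde ZJ'').
$$

Average over the second point, and use (18) and step (iv). The result is

$$
\Phi(t)\le C/\delta+\Pi R^{-1/8}\,(1+\Phi(t))^2 .
$$

Now fix $K$ so large that $\Pi R^{-1/8}\le\delta^4$. Then $\Phi(t)\le\delta^{-2}$ implies $\Phi(t)\le C/\delta+4<\delta^{-2}$. By continuity $\Phi$ never reaches $\delta^{-2}$, and so $\|Z\|\le\Pi$ on $\mathcal A$.

To finish, let $\xi$ solve (2) with initial data of norm one, and let $\xi_{\rm loc}$ solve the equation with $A_{\rm loc}$ and the same data. Then $\mathcal U\xi=(1+ZJ'')\,\mathcal U\xi_{\rm loc}$, so on $\mathcal A$ the $L^2$ norm of $\xi$ is at most $\Pi$. Integrating (2) shows that the tangent map $\mathcal T$ at time $T$ has norm at most $\Pi$ there. Elsewhere its norm is at most $e^{2T}$. By subadditivity and stationarity,

$$
\langle\lambda_1\rangle\le\frac{\langle\ln\|\mathcal T\|\rangle}{T}\le\frac{C\ln(1/\delta)}T+2e^{-c/\delta^2}\le C\nu ,
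$$

which proves Theorem 2. ∎

Steps (i)–(v) use $\alpha=d$ only through (14). For $\alpha<d$ and $\beta<1$, the criterion of [14] holds because $\|J\|=1$. Taking $\delta=N^{-1/(2Kd)}$ then gives $\langle\lambda_1\rangle\le N^{-c}$ as a by-product, with an exponent far from optimal.

To sum up, at every energy above the critical one the entropy per rotator of the exact dynamics vanishes at least as fast as $N^{-\kappa_h}$, up to logarithms. The exponent $\kappa_h$ depends neither on the energy nor on $d$ separately. For $1/2<\alpha/d<1$, the rate (3) can be attained by only a vanishing fraction of the spectrum. At $\alpha=d$ both the entropy per rotator and the MLE vanish at least as powers of $1/\ln N$.

All these statements are upper bounds. We have not proved matching lower bounds, and (6) does not reach the power $2/3$ predicted in (3). Two heuristic arguments nevertheless suggest that our powers are the true ones. Rotators at distance $r$ resonate within a momentum width $\omega=(\tilde Nr^\alpha)^{-1/2}$. Such resonances overlap, in the sense of Chirikov [17], when $r^d\omega\sim1$, that is, at $\omega\sim\tilde N^{-1/(2-a)}$. This is the second rate in (5). In addition, resonant triplets of neighbours are found numerically to be chaotic at a rate proportional to the square root of their coupling [18]. At $\alpha=d$ a large lattice contains many such triplets, and their rate $(\ln N)^{-1/2}$ agrees with (6) up to the iterated logarithm. If this picture is correct, (3) overestimates the bulk of the spectrum and underestimates its top, and in this range the weakening of mixing is described by two distinct universal exponents.
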